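\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\divi}{div}

\title{A direct proof of the K-stability of general complete intersections}
\author{Claude}
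\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Campo, DeVleming and Duarte Guerreiro that a general Fano complete intersection other than a projective space or a quadric is K-stable, including its weighted version. An elementary inequality for explicit equations of Fermat type replaces their double induction, degeneration to cones, and comparison with GIT.
\end{abstract}

\maketitle

\section{Introduction}

A Fano manifold carries a K\"ahler--Einstein metric exactly when it is K-polystable \cite{CDS15,Tia15,Ber16}. This condition, which goes back to \cite{Tia97,Don02}, is algebraic, but it is hard to verify even for varieties with simple equations.

Smooth Fano complete intersections other than projective spaces and quadrics are all expected to be K-stable. For hypersurfaces, this is known in Fano index one \cite{Fuj19b}, in index two \cite{AZ22}, and when the dimension is large compared with the index \cite{AZ23}; for cubics and quartics, see the preprint \cite{LX26} and the references there. In higher codimension, the known cases include intersections of two quadrics \cite{AGP06}, and complete intersections of index one that have large dimension relative to the codimension \cite{Zhu20} or are divisors in a quadric \cite{Hu26}.

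Xu and Zhuang asked for a proof for the \emph{general} member of each family \cite[Problem~8]{XZ26}. Campo, DeVleming and Duarte Guerreiro solved this problem, and also treated a class of weighted complete intersections.

\begin{theorem}[{\cite[Theorem 1.3]{CDD26}}]\label{thm:main}
A general Fano complete intersection $X\subset\bP^{n+k}$ of multidegree $(r_1,\dots,r_k)$ is K-polystable. It is K-stable unless it is isomorphic to $\bP^n$ or to a smooth quadric.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.5]{CDD26}}]\label{thm:weighted}
The same conclusions hold for a general Fano weighted complete intersection $X\subset\bP(1^{n+1},a_1,\dots,a_k)$ of multidegree $(r_1,\dots,r_k)$, provided that $a_i\mid r_i$ for all $i$.
\end{theorem}

The proof in \cite{CDD26} is a double induction on dimension and codimension. Each step takes a cyclic cover of one complete intersection branched along another. The associated pair is shown to be K-semistable by degenerating it to a cone over the branch divisor, with a separate argument when that divisor is not Fano. Its polystability then comes from GIT, through the reductivity of automorphism groups, the comparison of Futaki and Hilbert--Mumford weights, and a wall crossing theorem for pairs with small coefficient.

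The purpose of this paper is to prove both theorems without induction, cones or GIT. We use the valuative criterion, together with three general facts that \cite{CDD26} also needs: invariance under finite quotients, openness, and finiteness of automorphism groups. Theorems \ref{thm:main} and \ref{thm:weighted} follow by taking an abelian cover in the following statement about $\bP^n$.

\begin{theorem}[See Theorem \ref{thm:pairs}]\label{thm:pairs-intro}
Let $B_1,\dots,B_k\subset\bP^n$ be general hypersurfaces of degrees $r_i\ge2$, where $k\geq 1$ and $(r_1,\dots,r_k)\ne(2)$. If $c_i\in\bQ$ satisfy $0<c_i\le1-\frac1{r_i}$ and $\sum c_ir_i<n+1$, then $(\bP^n,\sum c_iB_i)$ is K-stable.
\end{theorem}

The idea is easiest to see on the complete intersection
\begin{equation}\label{eq:example}
y_{i0}^{r_i}+y_{i1}^{r_i}+\dots+y_{is_i}^{r_i}=g_i(z_1,\dots,z_t),\qquad 1\le i\le k.
\end{equation}
Each equation has its own block of variables, and forgetting any one variable from each block gives a Galois cover of $\bP^n$. To test an invariant valuation, we forget from each block the variable that vanishes least. We choose $s_i$ proportional to $r_i-1$ up to rounding, and the shared variables $z$ absorb the rounding errors. Ramification then lowers the log discrepancy by a smaller proportion than it lowers the anticanonical class. In this way the K-semistability of $\bP^n$ yields an explicit, possibly singular, K-polystable complete intersection of every Fano multidegree (Corollary \ref{cor:explicit}).

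Several ingredients are borrowed. The simultaneous use of several Galois covers comes from Tian's work on Fermat hypersurfaces \cite{Tia00} and from Arezzo, Ghigi and Pirola, who applied it to smooth intersections of hypersurfaces of equal degree. Their criterion in terms of the singularity exponent of the common ramification locus \cite[\S2]{AGP06} is the analytic model for Proposition \ref{prop:special}. Passing to the quotient follows Zhuang \cite[Corollary 4.17]{Zhu21}, and bounding a boundary by a fraction of the log discrepancy follows Fujita's treatment of hyperplane arrangements \cite{Fuj21}. The cover in Lemma \ref{lem:cover} is the one used for small Fano index in \cite[Theorem 6.1]{CDD26}. The new point is the choice of blocks and shared variables, which handles unequal degrees and every index at once.

\section{Properties of weighted complete intersections}\label{sec:wci}

We work over $\bC$. Fix $n,k\ge1$ and positive integers $a_i\mid r_i$, and put $m_i=r_i/a_i$. Let $x_0,\dots,x_{n+k}$ be the coordinates of $\bP(1^{n+1},a_1,\dots,a_k)$. The complement $\bP^\circ$ of $(x_0=\dots=x_n=0)$ is covered by the affine spaces $(x_j=1)$, $0\le j\le n$.

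Consider the tuples of weighted forms of degrees $r_1,\dots,r_k$ whose zero scheme is smooth of dimension $n$ and lies in $\bP^\circ$. They form an open subset $T$ of a vector space, and $T$ parametrizes a smooth projective family of connected, well formed weighted complete intersections. By adjunction, these are Fano if and only if
\begin{equation}\label{eq:fano}
\sum_{i=1}^k\Big(1-\frac1{m_i}\Big)r_i=\sum_{i=1}^k(r_i-a_i)<n+1.
\end{equation}

\begin{lemma}\label{lem:cover}
Let $B_i=(F_i=0)\subset\bP^n$ be smooth hypersurfaces of degrees $r_i$ whose sum is a reduced simple normal crossing divisor. Then
\[
X_B=\big(x_{n+i}^{m_i}=F_i(x_0,\dots,x_n),\ 1\le i\le k\big)
\]
belongs to the family over $T$. The projection $p\colon X_B\to\bP^n$ is the quotient by $\prod\mu_{m_i}$, and
\[
K_{X_B}=p^*\Big(K_{\bP^n}+\sum\big(1-\tfrac1{m_i}\big)B_i\Big).
\]
\end{lemma}

\begin{proof}
The equations force $X_B\subset\bP^\circ$, and $p$ is obtained by extracting an $m_i$-th root of each $F_i$. Near any point of $\bP^n$, those $F_i$ that vanish are part of a system of local coordinates and the others are units. So $X_B$ is smooth, and the formula for $K_{X_B}$ is the Hurwitz formula.
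\end{proof}

\begin{theorem}[{\cite[Theorem 1.3]{PS19}}]\label{thm:aut}
A smooth well formed Fano weighted complete intersection that is isomorphic neither to a projective space nor to a quadric has finite automorphism group.
\end{theorem}

\section{Some results on K-stability}

A \textbf{log Fano pair} $(X,\Delta)$ is a projective klt pair, with $\Delta$ an effective $\bQ$-divisor, such that $-(K_X+\Delta)$ is ample. By a \textbf{valuation} on $X$ we always mean a divisorial one, that is, a positive multiple $v$ of $\ord_E$ for a prime divisor $E$ on a resolution $f\colon Y\to X$. We write $A_{X,\Delta}(v)$ for its log discrepancy. For an ample $\bQ$-divisor $H$ and $n=\dim X$, put
\[
S_H(\ord_E)=\frac1{H^n}\int_0^\infty\vol(f^*H-xE)\,dx>0.
\]
Both $A_{X,\Delta}$ and $S_H$ are homogeneous of degree one in $v$. If $h$ is a homogeneous form, $v(h)$ denotes the value of $v$ on its divisor.

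\begin{theorem}[Valuative criterion, \cite{Fuj19a,Li17,BX19}]\label{thm:val}
Let $(X,\Delta)$ be a log Fano pair with $-(K_X+\Delta)\sim_\bQ\lambda H$. It is K-semistable if and only if $A_{X,\Delta}(v)\ge\lambda S_H(v)$ for all valuations $v$, and K-stable if and only if this inequality is always strict.
\end{theorem}

\begin{theorem}[{Quotients, \cite[Theorem 1.2]{LZ22}, \cite[Corollary 4.13]{Zhu21}}]\label{thm:quot}
Let $\pi\colon(X,\Delta_X)\to(Z,\Delta_Z)$ be a finite Galois cover of log Fano pairs with $K_X+\Delta_X=\pi^*(K_Z+\Delta_Z)$. One pair is K-semistable (respectively, K-polystable) if and only if the other is.
\end{theorem}

\begin{theorem}[{Openness, \cite[Corollary 1.2 and Theorem 4.5]{BLX22}}]\label{thm:open}
In a $\bQ$-Gorenstein family of log Fano pairs over a normal base, the K-semistable locus and the K-stable locus are Zariski open.
\end{theorem}

Theorem \ref{thm:open} applies to the family over $T$ when \eqref{eq:fano} holds. For fixed rational $c_i\ge0$ with $\sum c_ir_i<n+1$, it also applies to the pairs $(\bP^n,\sum c_iB_i)$ over the open subset of $\prod|\cO_{\bP^n}(r_i)|$ where they are klt.

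By definition, K-stability implies K-polystability, and the converse holds for a pair with finite automorphism group. Projective spaces and smooth quadrics are homogeneous, hence K\"ahler--Einstein and K-polystable.

\section{K-polystable arrangements of hypersurfaces}

In this section we write down one K-polystable pair for each choice of degrees and coefficients.

\begin{setup}\label{setup}
Let $n,k\ge1$, let $r_1,\dots,r_k\ge2$ be integers, and let $c_1,\dots,c_k\in\bQ$ satisfy
\begin{equation}\label{eq:range}
0<c_i\le1-\frac1{r_i},\qquad \eps:=\frac{1}{n+1}\sum_{i=1}^k c_ir_i<1.
\end{equation}
The numbers $\tau_i=c_ir_i/\eps$ add up to $n+1$. Write
\[
\tau_i=s_i+\theta_i,\qquad s_i\in\bZ_{\ge0},\quad 0<\theta_i\le1.
\]
Then $t=\sum\theta_i=n+1-\sum s_i$ is a positive integer, so we may name the coordinates of $\bP^n$
\[
y_{ij}\quad(1\le i\le k,\ 1\le j\le s_i)\qquad\text{and}\qquad z_1,\dots,z_t.
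\]
Choose linear forms $\ell_{im}(z_1,\dots,z_t)$, for $1\le i\le k$ and $1\le m\le r_i$, any $t$ of which are linearly independent. Put
\[
g_i=\prod_{m=1}^{r_i}\ell_{im},\qquad u_{ij}=y_{ij}^{r_i}\quad(1\le j\le s_i),\qquad u_{i0}=g_i-\sum_{j=1}^{s_i}y_{ij}^{r_i}.
\]
Let $B_i\in|\cO_{\bP^n}(r_i)|$ be the divisor of $u_{i0}$. It is invariant under the group $G=\prod_i\mu_{r_i}^{s_i}$ that rescales the $y_{ij}$. Finally, for a valuation $v$ put
\[
w_i(v)=\frac1{r_i}\min_{0\le j\le s_i}v(u_{ij}).
\]
\end{setup}

The following inequality is the reason for the choice of the $s_i$.

\begin{lemma}\label{lem:key}
There is $\kappa>0$ such that $\sum_i\tau_iw_i(v)\le(1-\kappa)A_{\bP^n}(v)$ for every valuation $v$ on $\bP^n$.
\end{lemma}

\begin{proof}
Let $\mathfrak a_i$ be the ideal sheaf generated by $u_{i0},\dots,u_{is_i}$. The infimum of $A_{\bP^n}/\sum\tau_iw_i$ is the log canonical threshold of $\prod\mathfrak a_i^{\tau_i/r_i}$, so it is either infinite or attained on a log resolution. It therefore suffices to prove that $\sum\tau_iw_i(v)<A_{\bP^n}(v)$ for each $v$.

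Since $u_{ij}=y_{ij}^{r_i}$ for $j\geq1$ and $u_{i0}+\dots+u_{is_i}=g_i$, we have
\begin{equation}\label{eq:w}
w_i(v)\le v(y_{ij})\qquad\text{and}\qquad w_i(v)\le\frac1{r_i}\sum_m v(\ell_{im}).
\end{equation}
List all the $\ell_{im}$ as $L_1,L_2,\dots$ with $v(L_1)\ge v(L_2)\ge\cdots$, and give $L_\alpha=\ell_{im}$ the weight $p_\alpha=\theta_i/r_i$. Then $0<p_\alpha<1$ and $\sum p_\alpha=t$. We claim that
\begin{equation}\label{eq:chain}
\sum_i\tau_iw_i(v)\ \le\ \sum_{i,j}v(y_{ij})+\sum_\alpha p_\alpha v(L_\alpha)\ \le\ \sum_{i,j}v(y_{ij})+\sum_{\alpha\le t}v(L_\alpha)\ \le\ A_{\bP^n}(v).
\end{equation}
The first inequality follows from \eqref{eq:w} and $\tau_i=s_i+\theta_i$. In the second, the difference of the two sides is
\[
\sum_{\alpha\le t}(1-p_\alpha)\big(v(L_\alpha)-v(L_t)\big)+\sum_{\alpha>t}p_\alpha\big(v(L_t)-v(L_\alpha)\big)\ge0.
\]
The third holds because the $y_{ij}$ and $L_1,\dots,L_t$ are homogeneous coordinates on $\bP^n$, and $\bP^n$ with its coordinate hyperplanes is log canonical.

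Suppose that equality holds throughout \eqref{eq:chain}. The second equality gives $v(L_\alpha)=v(L_t)$ for all $\alpha$. As $\theta_i>0$, the first then gives $v(y_{ij})=w_i(v)=v(L_t)$. So $v$ takes the same value on all $n+1$ coordinates. This value is $0$, because the coordinates have no common zero. The third equality now reads $A_{\bP^n}(v)=0$, which is impossible.
\end{proof}

\begin{proposition}\label{prop:special}
In Setup \ref{setup}, $(\bP^n,\sum c_iB_i)$ is a K-polystable log Fano pair. More generally, let $D$ be a $G$-invariant $\bQ$-divisor on $\bP^n$ such that $\sum c_iB_i+\eta D$ is effective for small $\eta>0$. Then $(\bP^n,\sum c_iB_i+\eta D)$ is a K-polystable log Fano pair for all sufficiently small rational $\eta\ge0$.
\end{proposition}

\begin{proof}
\textit{Step 1: the quotient.} Consider
\[
\pi\colon\bP^n\longrightarrow Z=\bP^n/G=\Proj\,\bC[z_1,\dots,z_t,u_{ij}]\big/\big(u_{i0}+\dots+u_{is_i}-g_i\big)_{1\le i\le k}.
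\]
The variety $Z$ is $\bQ$-factorial, and every permutation of $u_{i0},\dots,u_{is_i}$ defines an automorphism of $Z$. For a $G$-invariant form $h$, let $\divi_Z(h)$ be $\frac1N$ times the Cartier divisor of $h^N$ on $Z$, with $N$ sufficiently divisible; it pulls back to the divisor of $h$. Put $U_{ij}=\divi_Z(u_{ij})$ and $H=\divi_Z(z_1)$.

The group $G$ acts freely where all $y_{ij}\ne0$ and $(z_1,\dots,z_t)\ne0$, and its inertia group along $(y_{ij}=0)$ is $\mu_{r_i}$. Hence $K_{\bP^n}=\pi^*(K_Z+\Theta)$ with
\[
\Theta=\sum_{i=1}^k\sum_{j=1}^{s_i}\Big(1-\frac1{r_i}\Big)U_{ij}+eH.
\]
Here $e\ge0$ accounts for possible ramification along $(z_1=0)$ when $t=1$; its value plays no role. Every valuation on $Z$ is the restriction of one on $\bP^n$, and $A_{Z,\Theta}$ agrees with $A_{\bP^n}$ under restriction \cite[proof of Proposition 5.20]{KM98}. The pair $(Z,\Theta)$ is K-semistable by Theorem \ref{thm:quot}. So Theorem \ref{thm:val} and Lemma \ref{lem:key} give, for every valuation $v$ on $Z$,
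\begin{equation}\label{eq:two}
(n+1)S_H(v)\le A_{Z,\Theta}(v)\qquad\text{and}\qquad\sum_i\tau_iw_i(v)\le(1-\kappa)A_{Z,\Theta}(v).
\end{equation}
Put $\Delta=\Theta+\sum c_iU_{i0}$. Then
\[
\pi^*(K_Z+\Delta)=K_{\bP^n}+\sum c_iB_i,\qquad -(K_Z+\Delta)\sim_\bQ(1-\eps)(n+1)H.
\]

\textit{Step 2: the estimate.} Fix a valuation $v$ on $Z$. For each $i$ choose $j_i\in\{0,\dots,s_i\}$ with $v(U_{ij_i})=r_iw_i(v)$. The automorphism of $Z$ that exchanges $u_{i0}$ and $u_{ij_i}$ for every $i$ preserves $H$ and the functions $w_i$. It takes $\Theta$ to
\[
\Theta'=\Theta+\sum_i\Big(1-\frac1{r_i}\Big)(U_{i0}-U_{ij_i}).
\]
Therefore \eqref{eq:two} also holds with $\Theta'$ in place of $\Theta$. Now
\[
\Delta-\Theta'=\sum_ic_iU_{ij_i}-\sum_i\Big(1-\frac1{r_i}-c_i\Big)(U_{i0}-U_{ij_i}).
\]
By \eqref{eq:range} and the choice of $j_i$, the value of $v$ on the last sum is nonnegative. Hence
\[
v(\Delta-\Theta')\le\sum_ic_ir_iw_i(v)=\eps\sum_i\tau_iw_i(v)\le\eps(1-\kappa)A_{Z,\Theta'}(v).
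\]
Since $A_{Z,\Delta}(v)=A_{Z,\Theta'}(v)-v(\Delta-\Theta')$, we obtain
\begin{equation}\label{eq:main}
A_{Z,\Delta}(v)\ge(1-\eps+\eps\kappa)A_{Z,\Theta'}(v)\ge(1-\eps+\eps\kappa)(n+1)S_H(v).
\end{equation}
Thus $(Z,\Delta)$ is klt, and it is K-stable by Theorem \ref{thm:val}.

\textit{Step 3: perturbation.} Write $D=\pi^*D_Z$. As $(Z,\Delta)$ is klt, there is $C>0$ with $v(D_Z)\le CA_{Z,\Delta}(v)$ for all $v$. For small $\eta\ge0$, independent of $v$, inequality \eqref{eq:main} gives
\[
\frac{A_{Z,\Delta+\eta D_Z}(v)}{S_H(v)}\ge(1-C\eta)(1-\eps+\eps\kappa)(n+1)>(1-\eps)(n+1)-\eta\deg D>0.
\]
The divisor $\Delta+\eta D_Z$ is effective because its pullback is. So $(Z,\Delta+\eta D_Z)$ is a K-stable log Fano pair, and Theorem \ref{thm:quot} applied to $\pi$ finishes the proof.
\end{proof}

\section{K-stability of general arrangements and complete intersections}

The pairs of Proposition \ref{prop:special} can have infinite automorphism groups, so openness alone only gives the K-semistability of the general pair. To obtain K-stability we vary the coefficients, as in the usual interpolation argument \cite[Proposition 2.13]{ADL24}.

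\begin{theorem}\label{thm:pairs}
Let $n,k\geq1$, let $r_1,\dots,r_k\ge2$ with $(r_1,\dots,r_k)\ne(2)$, and let $c\in\bQ^k$ satisfy \eqref{eq:range}. Then $(\bP^n,\sum c_iB_i)$ is K-stable for general $B_i\in|\cO_{\bP^n}(r_i)|$.
\end{theorem}

\begin{proof}
We first find one K-stable pair $(\bP^n,\sum b_iB_i)$ with some coefficients $b\in\bQ_{\ge0}^k$. Assume that $r_1$ is the largest degree, and apply Proposition \ref{prop:special} to the single degree $r_1$ with coefficient $1/r_1$. Here $s_1=n$ and $t=1$, so we may take $B_1=(z^{r_1}=y_1^{r_1}+\dots+y_n^{r_1})$.
\begin{itemize}
\item If $r_1\ge3$, take $b=(1/r_1,0,\dots,0)$ and $D=0$.
\item If $r_1=2$, then $k\ge2$ and $r_2=2$. Take $D=B_2=(y_1^2+2y_2^2+\dots+ny_n^2=0)$ and $b=(1/2,b_2,0,\dots,0)$, with $b_2>0$ small.
\end{itemize}
The resulting pair is K-polystable. In the first case, the identity component of its automorphism group preserves the Hessian divisor $((zy_1\cdots y_n)^{r_1-2}=0)$ of $B_1$. In the second, it fixes the vertices of the singular members of the pencil $\langle B_1,B_2\rangle$, which are the coordinate points. In both cases it is diagonal, and it is trivial because it preserves $B_1$. So the pair is K-stable.

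Next, apply Proposition \ref{prop:special} to all $k$ degrees with coefficients $c$, taking the $B_i$ of Setup \ref{setup} and $D=\sum(c_i-b_i)B_i$. For a small rational $\eta>0$, this gives a K-semistable pair with coefficients $c'=c+\eta(c-b)$.

Now let the $B_i$ be general. By Theorem \ref{thm:open}, $(\bP^n,\sum b_iB_i)$ is K-stable and $(\bP^n,\sum c_i'B_i)$ is K-semistable. The pair $(\bP^n,\sum c_iB_i)$ is log Fano by Bertini's theorem and \eqref{eq:range}. For each valuation $v$, the function
\[
\beta(\gamma)=A_{\bP^n}(v)-\sum\gamma_iv(B_i)-\Big(n+1-\sum\gamma_ir_i\Big)S_{\cO(1)}(v)
\]
is affine in $\gamma\in\bQ^k$. By Theorem \ref{thm:val}, $(1+\eta)\beta(c)=\beta(c')+\eta\beta(b)>0$, and so $(\bP^n,\sum c_iB_i)$ is K-stable.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:weighted}]
The first theorem is the case $a_1=\dots=a_k=1$ of the second. Keep the notation of Section \ref{sec:wci}, assume \eqref{eq:fano}, and let $X_B$ be as in Lemma \ref{lem:cover} with the $B_i$ general.

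If $X_B$ is a projective space or a quadric, then it is rigid. The general member of the family over $T$ is then isomorphic to $X_B$, and is K-polystable.

Suppose otherwise. Discard the indices with $m_i=1$, whose equations merely eliminate a variable. The remaining list of degrees is neither empty nor $(2)$, since $X_B$ is neither $\bP^n$ nor a quadric. The coefficients $c_i=1-\frac1{m_i}$ satisfy \eqref{eq:range}, by \eqref{eq:fano} and because $2\le m_i\le r_i$. By Theorem \ref{thm:pairs}, the pair $(\bP^n,\sum c_iB_i)$ is K-stable. Hence $X_B$ is K-polystable by Theorem \ref{thm:quot}, and K-stable by Theorem \ref{thm:aut}. By Theorem \ref{thm:open}, the general member of the family over $T$ is K-stable.
\end{proof}

We end with the explicit examples announced in the introduction. They are not needed for the proof above.

\begin{corollary}\label{cor:explicit}
Let $r_i\ge2$ and $\sum r_i\le n+k$, and apply Setup \ref{setup} with $c_i=1-\frac1{r_i}$. Then the equations \eqref{eq:example} define a K-polystable klt Fano variety $X\subset\bP^{n+k}$.
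\end{corollary}

\begin{proof}
Here $\tau_i>r_i-1\ge1$, so $s_i\ge1$. We have $u_{i0}=h_i-y_{i1}^{r_i}$, where $h_i\ne0$ does not involve $y_{i1}$. Thus $u_{i0}$ is squarefree, and each of its irreducible factors involves $y_{i1}$, which occurs in no other $u_{i'0}$. So $\sum B_i$ is reduced. Forgetting the $y_{i0}$ makes $X$ a Galois cover of $\bP^n$, and $X$ is smooth over the complement of the singular locus of $\sum B_i$. As a complete intersection smooth in codimension one, $X$ is normal and connected. Its canonical divisor is the pullback of $K_{\bP^n}+\sum c_iB_i$. The claim now follows from Proposition \ref{prop:special}, \cite[Proposition 5.20]{KM98} and Theorem \ref{thm:quot}.
\end{proof}

\begin{example}
For a quadric and a cubic in $\bP^8$, we have $(\tau_1,\tau_2)=(\frac73,\frac{14}3)$, $(s_1,s_2)=(2,4)$ and $t=1$. So the singular sixfold
\[
x_0^2+x_1^2+x_2^2=z^2,\qquad y_0^3+y_1^3+y_2^3+y_3^3+y_4^3=z^3
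\]
is K-polystable. It is not K-stable, since $\mathrm{SO}(3)$ acts on it.
\end{example}

\end{document}
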